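# Exact structural thresholds for Deletion to $r$-Colorable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hegerfeld and Kratsch showed that, under SETH, Deletion to $r$-Colorable needs base $r+1$ when parameterized by a modulator to treewidth $r$, and they asked what happens below treewidth $r$. The refutation of ETH announced in 2026 has since removed the hypothesis behind their bound.

We determine the optimal base without any hypothesis. Let $\sigma\in[0,1]$ be the optimal exponent for satisfiability of Boolean formulas. For all $r,t\ge1$ except $(r,t)=(1,1),(2,1)$, the optimal base for a modulator to treewidth $t$ is exactly $\beta(r,t)^\sigma$, where $\beta(r,t)$ is the value of an extremal counting problem. We have $\beta(r,t)=r+1$ if and only if $t\ge r-1$, so the threshold lies one step lower than expected. Below it, $\beta(r,r-2)=(r+\sqrt{r^2+4r})/2$, and in general $\beta(r,t)=r+\exp(-\Theta(\frac{r-t-1}{t+1}))$. For twinclass-modulators the optimal base is $2^{r\sigma}$ throughout the same range, which includes modulators to forests when $r\ge3$.

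## 1 Introduction

Once a problem is solvable in time $O^*(c^k)$ for a structural parameter $k$, two questions remain: what is the best base $c$, and how little structure already forces it? Hegerfeld and Kratsch [7] studied both for **Deletion to $r$-Colorable**, which asks whether a graph $G$ becomes $r$-colorable after at most $b$ vertex deletions. Assuming the Strong Exponential-Time Hypothesis (SETH), they proved that base $r+1$ is optimal for a modulator to treewidth $r$, and that base $2^r$ is optimal for a twinclass-modulator to treewidth $r$. They expected faster algorithms as soon as the remaining treewidth drops below $r$, and left this open.

In October 2026, two preprints announced subexponential algorithms for 3-SAT [2, 16]; Gaspers [6] gives a short proof. Lower bounds that rest on SETH are then vacuous. Following Lampis [12], we compare with **Formula-SAT** instead, the satisfiability problem for arbitrary Boolean formulas. Let

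$$\sigma=\inf\{\delta\ge0 : \text{Formula-SAT on $n$ variables can be solved in time } 2^{\delta n}|\Phi|^{O(1)}\}.$$

To our knowledge, nothing beyond $0\le\sigma\le1$ is known. The statement $\sigma=1$ is the formula version of SETH, and an effective $2^{o(n)}|\Phi|^{O(1)}$-time algorithm would collapse W[SAT] to FPT [13]. Our results are identities that hold whatever the value of $\sigma$ is.

**Sparse Setting.** Let $\operatorname{base}(r,t)$ be the infimum of all $c\ge1$ such that Deletion to $r$-Colorable can be solved in time $O^*(c^{|X|})$, given a set $X$ with $\operatorname{tw}(G-X)\le t$. Throughout, we write

$$s=\max\{0,\ r-t-1\}.$$

For a graph $H$, let $d_s(H)$ be the least number of vertex deletions that make $H$ $s$-colorable; in particular $d_0(H)=|V(H)|$. Let $N(H,d)$ be the number of ways to delete exactly $d$ vertices and properly $r$-color the rest. Define

$$\beta(r,t)=\sup\bigl\{N(H,d)^{1/|V(H)|} : V(H)\neq\emptyset,\ 0\le d\le d_s(H)\bigr\}.$$

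**Theorem 1.1.** *Let $r,t\ge1$ and $(r,t)\notin\{(1,1),(2,1)\}$. Then*
$$\operatorname{base}(r,t)=\beta(r,t)^\sigma .$$
*Moreover, the problem can be solved in time $O^*(\beta(r,t)^{|X|})$ and polynomial space.*

The next theorem evaluates the constant.

**Theorem 1.2.** *Let $r,t\ge1$ and $\beta=\beta(r,t)$.*

1. *If $s=0$, then $\beta=r+1$.*
2. *If $s=1$, then $\beta=(r+\sqrt{r^2+4r})/2$.*
3. *If $s\ge1$, then $r+e^{-9s/(t+1)}\le\beta\le r+e^{-s/(10(t+1))}$.*
4. *For every $s\ge2$ and all sufficiently large $r$, we have $\beta=r+z$, where $z$ is the unique root in $(0,1)$ of*
$$\sum_{j=0}^{2s-1}\binom{2s-1}{j}\frac{r!}{(r-j)!}\,z^{2s-1-j}=z^{s-1}(r+z)^{2s-1}.$$

These theorems answer the question of [7] for every $r\ge3$. Treewidth $r-1$ gives exactly the same base as treewidth $r$, contrary to the expectation stated there. From treewidth $r-2$ downwards, there is an algorithm with base below $r+1$, and the optimal base is strictly smaller unless $\sigma=0$. For example, with three colors the optimal base is $(3.791\ldots)^\sigma$ for a feedback vertex set and $4^\sigma$ for every $t\ge2$.

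**Dense Setting.** Define $\operatorname{base}_{tc}(r,t)$ in the same way for twinclass-modulators. Here no threshold occurs.

**Theorem 1.3.** *Let $r,t\ge1$ and $(r,t)\notin\{(1,1),(2,1)\}$. Then $\operatorname{base}_{tc}(r,t)=2^{r\sigma}$.*

SETH implies $\sigma=1$, so the cases $t=r$ of Theorems 1.1 and 1.3 contain the two main theorems of [7].

**Additional results.** For $t=0$, a subexponential algorithm for 3-SAT yields $\operatorname{base}(r,0)=1$ (Proposition 5.7). This leaves only the two excluded pairs, namely Vertex Cover and Odd Cycle Transversal parameterized by a feedback vertex set. For them, bases below $r+1$ are known [15], and we do not determine the optimum.

**Technical contribution.** The gadgets of [7] contain $(r+1)$-critical graphs outside the modulator, which forces treewidth $r$. We use gadgets that are $r$-colorable by themselves and become obstructions only together with vertices of the modulator. They exist exactly when those vertices carry more than $s$ colors, which is why $d_s$ appears in the answer.

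The matching algorithm must search the solutions on $G[X]$, although these have no product structure. We show that the recursion behind the refutation of ETH yields formulas of subexponential size. Together with hashing, this lets a formula decode such a solution from almost the minimum possible number of bits.

**Related work.** Tight bounds relative to treewidth go back to Lokshtanov, Marx, and Saurabh [14]. Jaffke and Jansen [10] treated $r$-Coloring relative to modulators. Esmer, Focke, Marx, and Rzążewski [5] obtained the SETH lower bound $(r+1-\varepsilon)^{|X|}$ for the deletion problem when the components of $G-X$ have size and neighborhood bounded in terms of $\varepsilon$.

The closest work on the hypothesis side is by Lampis [12]. He showed that beating brute force for $r$-Coloring, and for some Independent Set problems, relative to a modulator is equivalent to faster satisfiability algorithms for shallow circuits. Kundu et al. [11] and Lampis and Vasilakis [13] investigate which problems become subexponential without ETH.

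**Organization.** Section 2 fixes notation and Section 3 outlines the main proof. Section 4 proves Theorem 1.2. Sections 5 and 6 prove the upper and lower bounds of Theorems 1.1 and 1.3. Section 7 lists what remains open.

## 2 Preliminaries

The integers $r$ and $t$ are constants, algorithms are deterministic, $\log$ is binary, and $O^*$ hides factors polynomial in the input size. A *solution* on a graph is a map $\varphi$ from its vertices to $[r]\cup\{\bot\}$ under which no edge has two ends of the same color in $[r]$. Vertices mapped to $\bot$ are *deleted*, and $\operatorname{cost}(\varphi)$ is their number.

### 2.1 Graph Parameters

A *modulator to treewidth $t$* is a set $X$ with $\operatorname{tw}(G-X)\le t$. Vertices $u,v$ are *twins* if $N(u)\setminus\{v\}=N(v)\setminus\{u\}$. Every class of this equivalence relation is a clique or an independent set. A *twinclass-modulator* is a family $\mathcal X$ of twinclasses whose union is a modulator, and its size is $|\mathcal X|$.

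An $n$-vertex graph of treewidth $t$ is $(t+1)$-colorable. It has a binary tree decomposition of width at most $3t+2$ and depth $O(\log n)$, computable in polynomial time [1].

### 2.2 Formulas and Circuits

Formulas use binary $\wedge,\vee$ and negation. Formulas that also use $\oplus$ can be converted to this form in polynomial time [17]. Circuits have fan-in two. A circuit of logarithmic depth unfolds into a formula of polynomial size, and iterated addition and comparison have such circuits. We use two further results.

**Theorem 2.1 (Sparsification [8]).** *For fixed $w$ and $\gamma>0$, a $w$-CNF on $m$ variables can be rewritten in time $O^*(2^{\gamma m})$ as an equivalent disjunction of at most $2^{\gamma m}$ $w$-CNFs with $O(m)$ clauses each.*

**Theorem 2.2 (Linear-size hashing [9]).** *There are pairwise independent families of hash functions $\{0,1\}^m\to\{0,1\}^m$, indexed by uniformly random bit strings, such that a circuit of size $O(m)$ computes the hash value from key and input. The circuit can be constructed in polynomial time.*

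## 3 Outline of Main Result

Suppose that $s\ge1$. One solution on $G$ deletes $d_s(G[X])$ vertices of $X$, colors the rest of $X$ with $s$ colors, and colors $G-X$ with the other $t+1$ colors. Hence

$$\text{an optimal solution on } G \text{ has cost at most } d_s(G[X]). \tag{1}$$

So at most $(|X|+1)\beta^{|X|}$ solutions on $G[X]$ matter. The best extension of each to $G-X$ is computed by a small formula. After indexing these solutions by about $|X|\log\beta$ bits, we can hand the search to an algorithm for Formula-SAT.

For the lower bound, the modulator consists of many copies of a graph $H$ that nearly attains $\beta$ with $d\le d_s(H)$ deletions. If a solution deletes fewer than $d$ vertices of a copy, it uses more than $s$ colors there. *Guards* of treewidth $t$ detect this and force $d$ deletions per copy, which exhausts the budget. In particular, a central clique survives and can simulate color lists. A *tester* then evaluates the given formula on the assignment encoded by the copies.

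## 4 The Base $\beta$

For $z,x\in(0,1]$, give each solution $\varphi$ on $H$ the weight $z^{\operatorname{cost}(\varphi)}x^{|V(H)|-\operatorname{cost}(\varphi)}$. Let $Z_H(z,x)$ be the total weight, let $Z_H(z)=Z_H(z,1)$, and write $q=r+z$.

### 4.1 Three Tools

**Lemma 4.1.** *If $Z_H(z)\le q^{|V(H)|}z^{d_s(H)}$ for all $H$, then $\beta\le q$.*

*Proof.* For $d\le d_s(H)$ we have $N(H,d)\,z^{d_s(H)}\le N(H,d)\,z^d\le Z_H(z)$. ∎

**Lemma 4.2.** *Let $a>s$, and let $\mathcal K$ be a set of solutions on $K_a$ with $Z:=\sum_{\varphi\in\mathcal K}z^{\operatorname{cost}(\varphi)}\ge q^az^{a-s}$. Suppose that the mean cost $\mu$ under the distribution $z^{\operatorname{cost}(\varphi)}/Z$ is less than $a-s$. Then $\beta\ge q$.*

*Proof.* Let $H$ consist of $n$ copies of $K_a$ and $m=\lfloor (q/z)(n(a-s-\mu)-n^{2/3})\rfloor$ isolated vertices. Put $D=n(a-s)\le d_s(H)$. Sample the components independently, using the given distribution on the cliques. Each isolated vertex is deleted with probability $z/q$ and receives each color with probability $1/q$.

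The cost has mean $D-n^{2/3}-O(1)$ and variance $O(n)$. By Chebyshev's inequality, some $d\in[D-2n^{2/3},D]$ is attained with probability $\Omega(1/n)$. Each outcome of cost $d$ has probability $z^d/(Z^nq^m)$. Therefore
$$N(H,d)\ge\Omega(1/n)\,q^{an+m}z^{D-d}=q^{|V(H)|}2^{-o(n)}.$$
Now let $n\to\infty$. ∎

**Lemma 4.3.** *If $A$ is a maximum independent set of $H$, then*
$$Z_H(z,x)\le(z+rx)^{|A|}\,Z_{H-A}(z,x'),\qquad\text{where } x'=x\Bigl(1-\frac{x}{z+rx}\Bigr).$$

*Proof.* Fix a solution on $H-A$ with $m$ colored vertices. For $v\in A$, let $c_v$ be the number of colors on $N(v)$. Each color class $I$ has at least $|I|$ neighbors in $A$, since $(A\setminus N(I))\cup I$ is independent. Thus $\sum_{v\in A}c_v\ge m$. By Bernoulli's inequality, the extensions to $A$ contribute the factor
$$\prod_{v\in A}(z+rx-xc_v)\le(z+rx)^{|A|}\Bigl(1-\frac{x}{z+rx}\Bigr)^m .$$
Summing over all solutions on $H-A$ gives the claim. ∎

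### 4.2 Proof of Theorem 1.2

**Part 1.** Clearly $\beta\le r+1$. For the edgeless graph on $h$ vertices, some $d$ has $N(H,d)\ge(r+1)^h/(h+1)$.

**Part 2.** Let $q=(r+\sqrt{r^2+4r})/2$. Then $q^2=r(q+1)$, so $z=r/q=1-r/q^2$. If $A$ is a maximum independent set, then $H-A$ has $d_1(H)$ vertices. Lemma 4.3 gives
$$Z_H(z)\le q^{|A|}\bigl(z+r(1-1/q)\bigr)^{d_1(H)}=q^{|V(H)|}z^{d_1(H)},$$
so $\beta\le q$. Conversely, $Z_{K_2}(z)=q^2-r=q^2z$. The mean cost on $K_2$ is $(2rz+2z^2)/(r(r-1)+2rz+z^2)<1$, so Lemma 4.2 gives $\beta\ge q$.

**Part 3, lower bound.** Let $z=e^{-9s/(t+1)}$ and $a=\min\{2s,r\}$, and let $\mathcal K$ consist of the solutions of cost $0$. With $y=(a+1)/(r+1)\le1$,
$$\ln\frac{q^a}{Z}\le\sum_{i=1}^a-\ln\Bigl(1-\frac{i}{r+1}\Bigr)\le(r+1)\int_0^y-\ln(1-u)\,du\le\frac{(a+1)^2}{r+1}.$$
The last step uses that the integral equals $\sum_{j\ge2}y^j/(j(j-1))\le y^2$. Both for $a=2s$ and for $a=r<2s$, the right-hand side is at most $9s(a-s)/(t+1)$. Hence Lemma 4.2 applies.

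**Part 3, upper bound for $r\le2t+3$.** Let $z=e^{-s/(10(t+1))}$. Apply Lemma 4.3 $s$ times, with weights $x_1=1,x_2,\dots,x_{s+1}$, and put $q_i=z+rx_i\le q$. The removed sets form an $s$-colorable graph, so the number $m$ of remaining vertices is at least $d_s(H)$. We obtain $Z_H(z)\le q^{|V(H)|-m}q_{s+1}^m$.

For $i\le s$ we have $x_i\ge(1-1/r)^{i-1}\ge1/e$, and so $q_i/x_i\le r+3\le2r$. Thus
$$q_{i+1}/q_i=1-rx_i^2/q_i^2\le1-1/(4r).$$
It follows that $q_{s+1}/q\le e^{-s/(4r)}\le z$, and Lemma 4.1 applies.

**Part 3, upper bound for $r\ge2t+4$.** Let $z=e^{-(r-2)/(2t+4)}$, which is at most $e^{-s/(3(t+1))}$. Let $A$ be a maximum independent set, $K=H-A$, and $x=1-1/q$. For a solution $\psi$ on $K$, let $m(\psi)$ be the number of colored vertices. Let $C(\psi)$ be the sum, over colored vertices $v$, of the number of colors on $N_K(v)$.

Choose $t+2$ disjoint ordered pairs $(a_i,b_i)$ of colors uniformly at random. Recolor the vertices of color $a_i$ with $b_i$, deleting those that have a neighbor of color $b_i$. This leaves $s-1$ colors. Taking expectations,
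$$d_s(H)\le d_{s-1}(K)\le\operatorname{cost}(\psi)+\frac{(t+2)\,C(\psi)}{r(r-1)}.$$
Together with Lemma 4.3, this gives
$$Z_H(z)\,z^{-d_s(H)}\le q^{|A|}\sum_\psi x^{m(\psi)}\exp\Bigl(\frac{(r-2)\,C(\psi)}{2r(r-1)}\Bigr).\tag{2}$$

Let $Q=1+rx=r+z/q\le q$. Fix an order of $V(K)$ and sample a solution vertex by vertex, with weight $1$ for $\bot$ and weight $x$ for each color not used on an earlier neighbor. If $c^<_v$ counts the colors on the earlier neighbors of $v$, then
$$1=\sum_\psi\frac{x^{m(\psi)}}{\prod_v(Q-xc_v^<)}\ge Q^{-|V(K)|}\sum_\psi x^{m(\psi)}\exp\Bigl(\frac xQ\sum_vc_v^<\Bigr).$$
In a random order, $\sum_vc_v^<$ has expectation at least $C(\psi)/2$. Also $x/Q\ge(r-1)/r^2\ge(r-2)/(r(r-1))$. By Jensen's inequality, the sum in (2) is at most $Q^{|V(K)|}\le q^{|V(K)|}$, and Lemma 4.1 applies.

**Part 4.** Here all hidden constants depend only on $s$. Let $p(H)=Z_H(z)/q^{|V(H)|}$. This is the probability of obtaining a solution when every vertex is sampled like an isolated vertex in Lemma 4.2. Put $\theta=p(K_{2s-1})^{1/(s-1)}$. We claim that, for large $r$ and all $z\in(0,1]$,
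$$p(H)\le\theta^{d_s(H)}\quad\text{for all } H.\tag{3}$$

This suffices. The equation in the theorem says $\theta=z$, and it has a root in $(0,1)$ by continuity. At any root, Lemma 4.1 gives $\beta\le q$. The mean cost on $K_{2s-1}$ is $O(1/r)$, so Lemma 4.2 gives $\beta\ge q$. In particular, the root is unique.

To prove (3), let $\Delta=4s$, and take an edge-maximal spanning subgraph $H'$ of maximum degree at most $\Delta$. Let $T$ be its set of vertices of degree $\Delta$. Every omitted edge meets $T$. It therefore suffices to prove $p(C)\le\theta^{\nu(C)}$ for each component $C$ of $H'$, where $\nu(C)=|T\cap V(C)|+d_s(C-T)$.

For $a\le2s$, apply inclusion–exclusion over sets of monochromatic edges of $K_a$. Only single edges, pairs of edges, and triangles contribute more than $O(r^{-3})$, and we obtain
$$\ln p(K_a)=\binom a2\ln\Bigl(1-\frac r{q^2}\Bigr)-\binom a3\frac1{r^2}+O(r^{-3}).$$
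For $a\in\{2s-1,2s\}$ we have $\binom a2=(2s-1)(a-s)$ and $\binom a3=\binom a2(a-2)/3$. Hence $\ln\theta=-(2s-1)/r+O(r^{-2})$, and $p(K_{2s})\le\theta^s$ for large $r$. This settles $C\in\{K_1,K_{2s-1},K_{2s}\}$.

For any other component $C$, insert the edges one at a time. Conditioned on all other vertices, the ends of the next edge have the same color with probability at least $(r-2\Delta)/(r+1)^2$. Thus $\ln p(C)\le-(1-O(1/r))|E(C)|/r$. It remains to show $|E(C)|\ge(2s-1+\delta)\nu(C)$ for some $\delta=\delta(s)>0$.

We refine the random-order proof of the Caro–Wei bound. Order $V(C)$ at random and delete $T$. Color the rest first-fit with $s$ colors, deleting every vertex for which no color is left. Let $\pi_v$ be the probability that $v$ is deleted. For $v\notin T$, deletion requires at least $s$ earlier neighbors, so
$$\pi_v\le\max\Bigl\{0,\,1-\frac s{\deg v+1}\Bigr\}\le\frac{\deg v}{4s-2}.$$
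The second inequality is strict unless $\deg v\in\{2s-2,2s-1\}$. For $v\in T$ we have $\pi_v=1<\deg v/(4s-2)$. Call $v$ *slack* if $\pi_v\le\deg v/(4s-2)-\delta_0$, for a sufficiently small $\delta_0(s)>0$. All vertices of degree outside $\{2s-2,2s-1\}$ are slack, so all vertices are slack if $C$ is complete.

If $C$ is not complete, every vertex lies on an induced path $vuw$. Suppose that these three vertices have degrees in $\{2s-2,2s-1\}$. With probability at least $1/(3\Delta+3)!$, the order on $N[v]\cup N[u]\cup N[w]$ begins with $v,w$, then $s-2$ further neighbors of $u$, and then $u$. In this event $v$ and $w$ both get color $1$, so $u$ survives although it has $s$ earlier neighbors. Hence $u$ is slack.

So every vertex is within distance two of a slack vertex, and
$$\nu(C)\le\sum_v\pi_v\le\frac{|E(C)|}{2s-1}-\frac{\delta_0|V(C)|}{\Delta^2+1}.$$
Since $\nu(C)\le|V(C)|$, the required inequality follows. ∎

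## 5 Algorithms for Deletion to $r$-Colorable

Write $k=|X|$. We first prove the second statement of Theorem 1.1.

**Proposition 5.1.** *For $t\ge1$, the problem can be solved in time $O^*(\beta^k)$ and polynomial space.*

*Proof.* Given a solution on $G[X]$, dynamic programming finds its best extension in polynomial time. For $s=0$, try all $(r+1)^k$ maps.

For $s\ge1$, compute $d_s(G[X])$ by brute force in time $O^*((s+1)^k)$. Go through the $r^k$ maps $X\to\{\bot,*,3,\dots,r\}$. Keep those that have at most $d_s(G[X])$ deletions, independent classes $3,\dots,r$, and a bipartite class $*$. For each of them, list the proper $2$-colorings of the class $*$ with polynomial delay. This lists every solution on $G[X]$ of cost at most $d_s(G[X])$ exactly once, which suffices by (1). The time is $O^*(r^k+\beta^k)$, and $\beta\ge r$. ∎

### 5.1 Evaluating Extensions

The next lemma is in the spirit of the shallow circuits of Lampis [12].

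**Lemma 5.2.** *Given an $n$-vertex graph of treewidth $t$, one can construct in polynomial time a circuit of depth $O(\log n)$ that receives lists $L(v)\subseteq[r]$ and outputs the least cost of a solution with $\varphi(v)\in L(v)\cup\{\bot\}$ for all $v$.*

*Proof.* Take a binary decomposition of logarithmic depth with bags of size at most $w=3t+3$ and an empty root bag. For a node $u$ and a state $f$ of its bag, let $A_u(f)$ be the least number of deletions strictly below the bag in a partial solution extending $f$. If $\varphi$ is optimal, then $A_u(\varphi|_{\text{bag}})\le\min_fA_u(f)+w$. Otherwise it would be cheaper to delete the bag and use the best solution below it.

Run the usual dynamic program, but at each node replace by $\infty$ all entries that exceed the least computed entry $m_u$ by more than $w$. Computed entries never underestimate true ones. By induction, the entries used by $\varphi$ are computed exactly and are not discarded. So the value at the root is correct.

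After subtracting $m_u$, a table has $O(1)$ possible values. This normalized table and the bounded increment $m_u-\sum_{u'\text{ child of }u}m_{u'}$ depend only on the children's normalized tables and the lists in the bag. Thus a constant-size circuit per node computes all increments in depth $O(\log n)$, and their sum is the answer. ∎

This already gives the upper bound of Theorem 1.3. Use $r|\mathcal X|$ variables to select a color set $C_U$ for each $U\in\mathcal X$, and require adjacent classes to have disjoint sets. A clique $U$ costs $\max\{0,|U|-|C_U|\}$. An independent class costs $|U|$ if $C_U=\emptyset$ and nothing otherwise. The sets determine the lists outside the modulator. By Lemma 5.2, a formula of polynomial size tests whether the total cost is at most $b$. Hence $\operatorname{base}_{tc}(r,t)\le2^{r\sigma}$.

### 5.2 Counting with Small Formulas

The identity and the recursion in this subsection come from [2], in the presentation of Gaspers [6]. We repeat the argument because we need it to produce a formula, whereas the theorem in [6] bounds the number of operations.

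**Lemma 5.3 ([6, Lemma 8]).** *The function $T(x,y,u,v)=[x=v][y=u]$ on $(\{0,1\}^\lambda)^4$ is a sum $T_{\rm row}+T_{\rm col}$, where $T_{\rm row}$ is a sum of at most $12^{\lambda/2}$ products $f(x,y)f'(u,v)$ and $T_{\rm col}$ is a sum of at most $12^{\lambda/2}$ products $f(x,u)f'(y,v)$. All values are integers of absolute value $2^{O(\lambda)}$, computable in time $2^{O(\lambda)}$.*

*Proof.* For bits, $[x=v][y=u]=[x=u][y=v]-(y-x)(v-u)$. Multiply this identity over all coordinates. Let $T_{\rm row}$ collect the terms that use the second summand at least $\lambda/2$ times, and let $T_{\rm col}$ collect the rest.

Extend $y_i-x_i$ to an integral basis of the functions of $(x_i,y_i)$, which has four elements. Expanded in the product basis, $T_{\rm row}$ only involves products that use $y_i-x_i$ in at least $\lambda/2$ coordinates. There are at most $2^\lambda3^{\lambda/2}$ of these. For $T_{\rm col}$, argue in the same way with $[x_i=u_i]$. ∎

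**Lemma 5.4.** *Fix $\varepsilon>0$. Given a Boolean circuit $C(x,y)$ of size $L$, one can construct in time $O(2^{\varepsilon L})$ an arithmetic formula in $y$, with constants $0,\pm1$, whose value at each Boolean $y$ is $|\{x:C(x,y)=1\}|$.*

*Proof.* A *network* is a loopless multigraph in which each vertex has a table indexed by the assignments of bits to its incident edges. Its *value* is the sum, over all assignments of bits to the edges, of the product of the selected entries. *Merging* a set of vertices into one, by summing over the edges inside the set, preserves the value.

The circuit gives a network of maximum degree three and size $O(L)$, whose tables check gates and copy wires. The inputs $x_i$ have table $(1,1)$, the inputs $y_i$ have table $(1-y_i,y_i)$, and the output has table $(0,1)$. Its value is the desired count.

Call $e>0$ *admissible* if the following holds for some $\eta>0$. For every network with at most $W$ vertices, at most $W$ edges, and degrees at most $\eta W$, a formula for the value in terms of the table entries can be written in time $O(2^{eW})$. Every $e>1$ is admissible by brute force. Let $\rho=\frac12+\frac18\log12<0.95$. We show that if $e$ is admissible, then so is every $e'>\rho e$. Then every $e>0$ is admissible, and the lemma follows.

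Fix a large constant $g$ and let $\eta'=g^{-14}/2$. Consider a network with degrees at most $\eta'W$, where we may assume that $W$ is large. Assign its vertices randomly to the cells of a $g\times g$ grid. The number of edges between two given cells, or inside one cell, has mean at most $2W/g^4$ and variance at most $2\eta'W^2$. So the expected sum of all squared deviations is at most $(W/g^5)^2$. The method of conditional expectations finds an assignment in which all these numbers are at most $\lambda=\lceil2W/g^4+W/g^5\rceil$. Merge each cell, and add edges whose bits are forced to $0$, until any two cells share exactly $\lambda$ edges.

There are at most $g^4/4$ rectangles in the grid. In each of them, cut both diagonal bundles and insert a vertex with table $T$, where $x,y$ come from the upper left and upper right corners and $u,v$ from the lower left and lower right corners. This preserves the value. By Lemma 5.3, the value is a sum of at most $2^{g^4}$ values of networks in which every rectangle carries $T_{\rm row}$ or $T_{\rm col}$.

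Consider one such network. By symmetry, suppose that at least half of its rectangles carry $T_{\rm row}$. Split each inserted vertex into an upper and a lower half, joined by edges that encode the index of a term in a decomposition $\sum f(x,y)f'(u,v)$. This takes $\lceil\frac\lambda2\log12\rceil$ edges for $T_{\rm row}$, and trivially $2\lambda$ edges for $T_{\rm col}$. Merge each row with the halves attached to it. The result has $g$ vertices, and its number of edges is at most
$$g^3\lambda+\frac{g^4}{4}(2\rho\lambda+1)=\rho W+O(W/g).$$
Each row has $O(g^3\lambda)=O(W/g)$ outgoing and internal edges, with absolute hidden constants. So each of its entries is a formula of size $2^{O(W/g)}$ in the original entries. For large $g$, the algorithm for $e$ applies to the merged network. Substituting the entries gives total time $O(2^{e\rho W+O(W/g)})$, which is $O(2^{e'W})$ for large $g$. ∎

Evaluating this formula counts satisfying assignments. Reading it modulo two gives a Boolean formula for the parity of the count.

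### 5.3 Searching the Solutions on the Modulator

We now use isolation by hashing, as in Valiant and Vazirani [18], to index a set of assignments.

**Theorem 5.5.** *Fix $w$ and $\varepsilon>0$. Let $\mathcal C\subseteq\{0,1\}^m$ be given by a $w$-CNF together with an upper bound on the number of ones in a specified set of coordinates. Given a formula $\Phi$, one can decide in time $O^*((1+|\mathcal C|)^\sigma2^{\varepsilon m})$ whether some $x\in\mathcal C$ satisfies $\Phi$.*

*Proof.* Fix an algorithm for Formula-SAT with running time $2^{(\sigma+\varepsilon/4)n}|\Phi|^a$. Then choose $\gamma>0$ small in terms of $a$ and $\varepsilon$. By Theorem 2.1, at the price of a factor $2^{\gamma m}$, we may replace $\mathcal C$ by a subset accepted by a circuit of size $O(m)$. Compute $|\mathcal C|$ with Lemma 5.4 and assume that it is positive. Put $\ell=\lceil\log|\mathcal C|+\gamma m\rceil$ and $j=\lfloor1/\gamma\rfloor+1$.

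Take independent hash functions $h_1,\dots,h_j\colon\{0,1\}^m\to\{0,1\}^\ell$ from Theorem 2.2, padding inputs and truncating outputs as needed. Call $(x,x_1,\dots,x_j)\in\mathcal C^{j+1}$ *bad* if $x_i\ne x$ and $h_i(x_i)=h_i(x)$ for all $i$. The expected number of bad tuples is at most
$$|\mathcal C|\,(|\mathcal C|2^{-\ell})^j\le2^{m-\gamma jm}<1.$$
Fix the key bits one at a time without increasing this expectation. Each conditional expectation is obtained by counting the satisfying assignments of a circuit of size $O(m)$, which takes time $O(2^{\gamma m})$ by Lemma 5.4. In the end no tuple is bad. Thus for every $x\in\mathcal C$, there is an $i$ such that no other member of $\mathcal C$ has the same value under $h_i$.

For each $i$, define $D_i\colon\{0,1\}^\ell\to\{0,1\}^m$ by
$$D_i(y)=\bigoplus_{x\in\mathcal C,\ h_i(x)=y}x .$$
Every $x\in\mathcal C$ lies in the image of some $D_i$. By Lemma 5.4, we can construct a Boolean formula of size $O(2^{\gamma m})$ for each output bit of $D_i$. For each $i$, test whether
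$$[D_i(y)\in\mathcal C]\wedge\Phi(D_i(y))$$
is satisfiable. This formula has $\ell$ variables and size $O^*(2^{\gamma m})$. The total time is $O^*(2^{(\sigma+\varepsilon/4)\ell+(a+1)\gamma m})$, which is within the claimed bound for small $\gamma$. ∎

**Corollary 5.6.** $\operatorname{base}(r,t)\le\beta(r,t)^\sigma$.

*Proof.* Represent a map $X\to[r]\cup\{\bot\}$ by $(r+1)k$ indicator variables. The set $\mathcal C_d$ of solutions on $G[X]$ of cost at most $d$ has the form required in Theorem 5.5. By Lemma 5.2, a formula of polynomial size tests whether such a solution extends to $G$ with total cost at most $d$.

Apply Theorem 5.5 for $d=0,1,\dots$ until it succeeds, which happens at the optimum. In every call, $|\mathcal C_d|\le(k+1)\beta^k$. This follows from (1) if $s\ge1$, and from $\beta=r+1$ if $s=0$. ∎

**Proposition 5.7.** *If 3-SAT can be solved in time $2^{o(n)}$, then the case $t=0$ can be solved in time $O^*(2^{o(k)})$.*

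*Proof.* We may assume $b<k$. Build a Hitting Set instance on $(X\times[r])\cup(V(G)\setminus X)$ with the following sets:

- $\{(x,c),(x,c')\}$ for $x\in X$ and $c\ne c'$;
- $\{(x,c),(x',c)\}$ for each edge $xx'$ of $G[X]$ and each color $c$;
- $\{v,(x_1,1),\dots,(x_r,r)\}$ for $v\notin X$ and $x_1,\dots,x_r\in N(v)$.

A hitting set omits at most one pair $(x,c)$ for each $x$. Read this pair as the color of $x$, and delete $x$ if no pair is omitted. Delete $v\notin X$ if it is chosen. Then hitting sets of size at most $(r-1)k+b$ exist exactly when solutions of cost at most $b$ do. The sets have size at most $r+1$ and the budget is at most $rk$. Under the stated assumption, Hitting Set with bounded set size is subexponential in the budget [11, Theorem 1.1]. ∎

## 6 Lower Bound for Deletion to $r$-Colorable

In this section either $r\ge3$ and $t\ge1$, or $r\le2$ and $t\ge2$. We are given a formula $\Phi$ on $n$ variables, without constants. We reuse three devices from [7]: a central clique that simulates lists, deletion edges, and groups with a fixed number of deletions. The first goes back to [14] and the last to Cygan et al. [3].

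### 6.1 Construction of Testers

The modulator contains a *frame*, which is a complete $r$-partite graph with parts $F_1,\dots,F_r$. A solution is *normalized* if each $F_c$ has a vertex of color $c$ and no vertex of another color. If every part has an undeleted vertex, then the solution is normalized after permuting colors. To give a vertex the *list* $L$, we join it to all $F_c$ with $c\notin L$.

For a set $U$ of modulator vertices and a color $a$, the *atom* $\langle U,a\rangle$ is true if $a\in\varphi(U)$.

**Lemma 6.1.** *For a monotone formula $\Theta$ in atoms, one can construct in polynomial time a graph $T$ of treewidth at most $t$, attached by joins to frame parts and to sets in the atoms, and a number $B$ such that:*

1. *Every normalized solution deletes at least $B$ vertices of $T$. If all sets in the atoms are singletons, this holds for every solution.*
2. *A normalized solution on the rest of the graph extends to $T$ with exactly $B$ deletions if and only if $\Theta$ is false.*

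*Proof for $r\ge3$.* We build a rooted tree with lists for each subformula, together with a *target color* $c$. The invariant concerns extensions with the minimum number of deletions: the root can always take color $c$, and it can avoid $c$ exactly if the subformula is false.

- *Atom $\langle\{x\},a\rangle$.* Pick distinct colors $a,a',c$. Join $x$ to a vertex with list $\{a,a'\}$, and join that vertex to a root with list $\{a',c\}$. No deletion is needed. The root can take $a'$ exactly if its child can take $a$.
- *Atom $\langle U,a\rangle$ with $|U|>1$.* Take two adjacent vertices with list $\{a\}$. Join one of them to $U$, and make the other the root, with target $a$. One deletion is needed. It can be spent on the root exactly if $a\notin\varphi(U)$.
- *Changing the target from $c'$ to $c$.* Add a new root with list $\{c,c'\}$.
- *Disjunction.* Give both subtrees the target $c'$, and add a common parent with list $\{c,c'\}$. It can take $c'$ exactly if both subformulas are false.
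- *Conjunction.* Give the subtrees distinct targets $c_1,c_2\ne c$, and add a common parent with list $\{c,c_1,c_2\}$. It can take $c_i$ exactly if the $i$-th subformula is false.

Finally, attach a vertex with list $\{c\}$ to the root, where $c$ is the root's target. Let $B$ be the number of atom occurrences of the second kind. These give $B$ disjoint edges that each need a deletion. A solution with $B$ deletions therefore deletes nothing else in $T$, and both claims follow from the invariant.

*Proof for $r\le2$.* A *deletion edge* is an ordinary edge if $r=1$, and an edge with a private common neighbor if $r=2$. A deletion of the private neighbor can be moved to an end in $T$ at no extra cost. So we may assume that each deletion edge has a deleted end.

Write $\neg\Theta$ as a monotone formula in negated atoms. For each node $g$, create a clique $K_g$ of deletion edges as follows.

- For a conjunction, $K_g=\{o_g,n_g\}$, and $n_g$ has deletion edges to the $o$-vertices of both children.
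- For a disjunction, $K_g=\{o_g,n_g^1,n_g^2\}$, and $n_g^i$ has a deletion edge to the $o$-vertex of the $i$-th child.
- For a leaf $\neg\langle U,a\rangle$, $K_g=\{o_g,n_g\}$, and $n_g$ has list $\{a\}$ and is joined to $U$ by ordinary edges.

Omit $o_g$ at the root, and put $B=\sum_g(|K_g|-1)$. Apart from the private neighbors, all blocks of $T$ are edges or triangles, so $T$ has treewidth at most two.

At most one vertex of each $K_g$ survives, which proves the first claim. With exactly $B$ deletions, one vertex of each $K_g$ survives. By induction, $g$ is true whenever the survivor is not $o_g$, so the root is true.

Conversely, suppose that the root is true. Keep $o_g$ at false nodes. At true nodes, keep an $n$-vertex whose linked children are true. These survivors are pairwise nonadjacent, and the surviving $n$-vertex of a leaf can take its list color. Each private neighbor has at most one surviving neighbor and can be colored as well. ∎

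**Encoding the formula.** The modulator will contain $g$ identical groups. Let $\Sigma$ be a family of nonempty, equally large sets of atoms of one group, and put $p=\lfloor\log|\Sigma|\rfloor$. Fix a surjection $\kappa\colon\Sigma\to\{0,1\}^p$. Split the variables of $\Phi$ into $g=\lceil n/p\rceil$ blocks of size at most $p$.

Write $\neg\Phi$ with negations only at variables. Replace each literal of block $i$ by the disjunction, over all $\gamma\in\Sigma$ for which $\kappa(\gamma)$ satisfies the literal, of the conjunction of the atoms of $\gamma$ in group $i$. Call the resulting monotone formula $\Theta_\Phi$. No member of $\Sigma$ contains another, so we have:

> $(*)$ If the true atoms of every group form a member of $\Sigma$, then $\Theta_\Phi$ is false exactly if the assignment decoded by $\kappa$ satisfies $\Phi$.

### 6.2 Dense Setting

**Theorem 6.2.** $\operatorname{base}_{tc}(r,t)\ge2^{r\sigma}$.

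*Proof.* Fix a large even constant $h$. A group consists of $h$ disjoint cliques $U$ of size $r$, and it has the $rh$ atoms $\langle U,a\rangle$. The number of deletions in a group equals its number of false atoms. Let $\Sigma$ consist of all sets of $rh/2$ atoms, so $p\ge rh-\log(rh+1)-1$.

Let $\Theta$ be the disjunction of $\Theta_\Phi$ and a monotone formula stating that some group has more than $rh/2$ true atoms. Add $J=grh/2+1$ copies of the tester for $\Theta$. Set $b=grh/2+JB$, and give each part of the frame $b+1$ vertices.

If $\Phi$ is satisfiable, encode a satisfying assignment on the groups. By $(*)$ and Lemma 6.1, this extends to a solution of cost $b$.

Conversely, take a solution of cost at most $b$. It cannot delete a whole part of the frame, so we may assume that it is normalized. Every tester costs at least $B$, and one of the $J$ copies costs exactly $B$. Hence $\Theta$ is false, and every group has at least $rh/2$ deletions. The budget forces equality, so $\Phi$ is satisfiable by $(*)$.

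Each clique $U$ and each part $F_c$ consists of twins. The twinclasses containing them form a twinclass-modulator to treewidth $t$ of size at most $gh+r$. An algorithm with base $c$ thus gives $\sigma\le(h/p)\log c$. Let $h\to\infty$. ∎

Together with Section 5.1, this proves Theorem 1.3.

### 6.3 Sparse Setting

Here the parts of the frame must be single vertices, so only a tight budget can protect them. The guards that make the budget tight cannot rely on the frame. For $r\ge3$ we use Gallai trees, the classical obstructions to coloring from degree-sized lists [4].

**Lemma 6.3.** *Let $S$ be a set of modulator vertices such that $G[S]$ is not $s$-colorable. There are a graph $\Gamma$ of treewidth at most $t$, attached only to $S$, and a number $B$ such that:*

1. *Every solution deletes at least $B$ vertices of $\Gamma$.*
2. *A solution on the rest of the graph extends to $\Gamma$ with exactly $B$ deletions if and only if it deletes a vertex of $S$.*

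*Proof.* For $r\le2$, use the construction of Lemma 6.1 for the condition "some vertex of $S$ is deleted". At the leaf for $x\in S$, give $n_g$ no list and connect it to $x$ by a deletion edge. The same proof applies, and the frame is not used.

For $r\ge3$, take $B=0$, and let $\Gamma$ contain one chain for each proper $r$-coloring $\psi$ of $G[S]$. Let $P$ be the set of colors used by $\psi$, and put $W=[r]\setminus P$ and $w=|W|$. Since $|P|\ge s+1$, we have $w\le t$. Choose $\min\{|P|,3\}$ distinct colors of $P$ and repeat them periodically as $c_1,c_2,\dots$.

*Construction.* The chain consists of cliques $Q_1,\dots,Q_{3|S|}$ of size $w+1$. Each has an entry and an exit vertex, which are distinct if $w\ge1$. A *bridge* labeled $c_j$ joins the exit of $Q_j$ to the entry of $Q_{j+1}$. The chain has treewidth $\max\{w,1\}\le t$.

Let $L(v)$ consist of $W$ and the labels of the bridges at $v$. Two bridges share a vertex only if $w=0$, and then their labels differ. So $|L(v)|$ is the degree of $v$ in the chain. For every $c\notin L(v)$, join $v$ to one vertex of $S$ that has color $c$ under $\psi$. Every vertex of the chain now has degree exactly $r$.

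We can choose these edges so that every vertex of $S$ receives one, because each color of $P$ is missing from some list in any three consecutive cliques:

- If $w\ge2$, each clique has a vertex on no bridge.
- If $w=1$, then $|P|\ge2$, so the entry and the exit of a clique have no common label.
- If $w=0$, the labels cycle through three colors.

*No deletion in $S$.* The solution colors $S$ by some $\psi$. Suppose that it extends to the chain of $\psi$ without deletions. Then each vertex $v$ takes a color from $L(v)$. The clique $Q_1$ needs $w+1$ colors, so its exit has color $c_1$. This forbids $c_1$ at the entry of $Q_2$, whose exit must then have color $c_2$, and so on. The last clique is left with only the $w$ colors of $W$, a contradiction.

*Some $x\in S$ is deleted.* In each chain, choose a neighbor $v$ of $x$, and color the chain greedily in order of decreasing distance from $v$. Each vertex has at most $r-1$ colored neighbors when its turn comes. This works whatever the colors on $S$ are. ∎

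**Theorem 6.4.** $\operatorname{base}(r,t)\ge\beta(r,t)^\sigma$.

*Proof.* Fix $\varepsilon>0$. Choose a graph $H$ on $h$ vertices and $d\le d_s(H)$ such that $p=\lfloor\log N(H,d)\rfloor$ satisfies
$$h/p\le(1+\varepsilon)/\log\beta.$$
This is possible by the definition of $\beta$. Rounding is harmless, since under disjoint unions $d_s$ is additive and $N$ is supermultiplicative. Note that $d<h$.

*Construction.* Identify a solution on $H$ of cost $d$ with its set of $h-d$ true atoms $\langle\{v\},a\rangle$, and let $\Sigma$ be the family of these sets. The modulator consists of $g=\lceil n/p\rceil$ copies of $H$ and a frame whose parts are single vertices.

For each copy and each set $S$ of $h-d+1$ of its vertices, add $d+1$ copies of the guard from Lemma 6.3. The lemma applies because the complement of $S$ in the copy has only $d-1<d_s(H)$ vertices, so $S$ is not $s$-colorable. Add one tester for $\Theta_\Phi$. Let $b$ be $gd$ plus the numbers $B$ of all guards and of the tester. Since $H$ is fixed, the construction takes polynomial time.

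*From assignments to solutions.* Encode a satisfying assignment by solutions of cost $d$ on the copies, and color the frame in normalized form. Every guarded set contains a deleted vertex, and $\Theta_\Phi$ is false by $(*)$. By Lemmas 6.1 and 6.3, this extends to a solution of cost $b$.

*From solutions to assignments.* Take a solution of cost at most $b$. Every guard and the tester cost at least their number $B$, even if vertices of the frame are deleted. So at most $gd$ further deletions are available.

If a copy of $H$ has fewer than $d$ deletions, then some guarded set in it has none, and its guards cost at least $d+1$ extra. Thus every copy, together with its guards, accounts for at least $d$ further deletions. Equality holds only if the copy itself has exactly $d$ deletions.

The budget forces equality for all copies. It also forces the frame to survive and the tester to cost exactly $B$. After normalizing, Lemma 6.1 shows that $\Theta_\Phi$ is false. By $(*)$, the formula $\Phi$ is satisfiable.

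*Running time.* The modulator has $gh+r\le(1+\varepsilon)n/\log\beta+O(1)$ vertices, and every remaining component has treewidth at most $t$. An algorithm with base $c$ therefore gives $\sigma\le(1+\varepsilon)\log c/\log\beta$. Letting $\varepsilon\to0$ yields $c\ge\beta^\sigma$. ∎

Proposition 5.1, Corollary 5.6, and Theorem 6.4 together prove Theorem 1.1.

## 7 Conclusion

The optimal bases for Deletion to $r$-Colorable are determined by the single exponent $\sigma$. For $r\ge3$, the sparse base reaches its maximum at treewidth $r-1$, and the dense base reaches its maximum already at forests. Any faster algorithm for Formula-SAT improves all of these bases by the same power, and conversely.

Two questions remain. First, Theorem 1.1 identifies the base for every $s$, but for $s\ge2$ we have an explicit equation for $\beta$ only when $r$ is large. We conjecture that disjoint unions of cliques and isolated vertices always approach the supremum defining $\beta$, as they do in parts 1, 2, and 4 of Theorem 1.2.

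Second, our testers need either three colors or triangles. This leaves out Vertex Cover and Odd Cycle Transversal parameterized by a feedback vertex set. Do these two problems have subexponential algorithms?

## References

1. H. L. Bodlaender. NC-algorithms for graphs with small treewidth. WG 1988.
2. Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, October 2026.
3. M. Cygan, H. Dell, D. Lokshtanov, D. Marx, J. Nederlof, Y. Okamoto, R. Paturi, S. Saurabh, M. Wahlström. On problems as hard as CNF-SAT. ACM Trans. Algorithms, 2016.
4. P. Erdős, A. L. Rubin, H. Taylor. Choosability in graphs. Congressus Numerantium 26, 1980.
5. B. C. Esmer, J. Focke, D. Marx, P. Rzążewski. Fundamental problems on bounded-treewidth graphs: The real source of hardness. ICALP 2024. arXiv:2402.07331.
6. S. Gaspers. A refutation of #ETH via Ring CSPs, and its algorithmic consequences. arXiv:2612.34699.
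7. F. Hegerfeld, S. Kratsch. Towards exact structural thresholds for parameterized complexity. IPEC 2022. arXiv:2107.06111.
8. R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? J. Comput. Syst. Sci., 2001.
9. Y. Ishai, E. Kushilevitz, R. Ostrovsky, A. Sahai. Cryptography with constant computational overhead. STOC 2008.
10. L. Jaffke, B. M. P. Jansen. Fine-grained parameterized complexity analysis of graph coloring problems. Discrete Appl. Math., 2023.
11. M. Kundu, F. Panolan, S. Saurabh, J. Xue, M. Zehavi. After ETH: Foundations of subexponential parameterized algorithms. arXiv:2612.03668.
12. M. Lampis. Circuits and backdoors: Five shades of the SETH. arXiv:2407.09683.
13. M. Lampis, M. Vasilakis. The Primal Pathwidth ETH. arXiv:2612.30809.
14. D. Lokshtanov, D. Marx, S. Saurabh. Known algorithms on graphs of bounded treewidth are probably optimal. ACM Trans. Algorithms, 2018.
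15. D. Lokshtanov, N. S. Narayanaswamy, V. Raman, M. S. Ramanujan, S. Saurabh. Faster parameterized algorithms using linear programming. ACM Trans. Algorithms, 2014.
16. OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026.
17. P. M. Spira. On time-hardware complexity tradeoffs for Boolean functions. Hawaii International Conference on System Sciences, 1971.
18. L. G. Valiant, V. V. Vazirani. NP is as easy as detecting unique solutions. Theoret. Comput. Sci., 1986.
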